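\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\title[]{A short proof of the generalized Khovanskii-Teissier inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\ddb}{\sqrt{-1}\del\dbar}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We give a short proof of Collins' theorem that the constant in a concave elliptic equation on a compact Hermitian manifold is a concave function of the class, including the equality case. No nonlinear equation is solved or deformed, and no Gauduchon metric is used.
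\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of a theorem of Collins \cite{Col} on concave elliptic equations over complex manifolds. The model for this theorem is the concavity of $\alpha\mapsto (\int_X\alpha^n)^{1/n}$ on the K\"ahler cone of a compact K\"ahler manifold. Its infinitesimal form is the Khovanskii-Teissier inequality \cite{Kho, Teis}
\[
\left(\int_X \alpha^{n-2}\wedge\beta^2\right)\left(\int_X\alpha^n\right)\leq \left(\int_X\alpha^{n-1}\wedge\beta\right)^2 ,
\]
for $\alpha$ K\"ahler and $\beta\in H^{1,1}(X,\mathbb{R})$. Gromov \cite{Gro} and Demailly \cite{Dem} observed that Yau's theorem \cite{Y} reduces this concavity to that of $\det^{1/n}$ on positive matrices. Collins replaced $\det^{1/n}$ by an arbitrary concave elliptic operator $F$ on a compact Hermitian manifold. He proved that the constant $c$ for which $F(\alpha)=c$ can be solved in a class of $(1,1)$ forms is concave in the class. When the ansatz defining the classes has no gradient term, he also showed that $c$ has vanishing second derivative only in directions represented by a null vector of $D^2F$.

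The proof in \cite{Col} deforms a solution to a family of solutions, using the Fredholm alternative, the implicit function theorem in H\"older spaces and Schauder theory. The equation is then differentiated twice along the family. The equality case needs a further argument, in which one integrates by parts against a Gauduchon metric \cite{Gaud} conformal to the metric of the linearized operator.

We will instead deduce everything from the bound
\begin{equation}\label{eq: intro}
\min_X F(\alpha)\leq c([\alpha])\leq \max_X F(\alpha),
\end{equation}
which holds for every admissible form $\alpha$, whether or not it solves the equation. Applied to an average of two forms, it gives concavity. Applied to an explicit quadratic path of forms, it gives the Taylor expansion of $c$ to second order, and the equality case can be read off from this. The deformation of solutions and Gauduchon's theorem both drop out. The only results from PDE that remain are the strong maximum principle and the Fredholm alternative for a linear scalar operator, both of which \cite{Col} also uses. The same argument gives concavity on all admissible classes, and the equality case in the presence of gradient terms.

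The individual devices have been used before. The bound~\eqref{eq: intro} is a familiar consequence of the maximum principle, and the resulting min-max description of $c$ appears in the work of Guo-Song \cite{GS} on sup-slopes; see also Wang \cite{Wang} for the form-type Calabi-Yau equation. Averaging two solutions and comparing is the standard proof that the effective operator in periodic homogenization is concave; see Evans \cite{Ev} and Kim-Lee \cite[Lemma 3.1.8]{KL}. The first part of our proof is this argument in a different setting. The quadratic path is in the spirit of the perturbed test functions and higher order correctors of \cite{Ev, KL}. For Hessian equations on K\"ahler manifolds, the first of our two linear equations is essentially the one used by Xiao \cite{Xiao}, in analogy with Dinh-Nguy\^en \cite{DN}, to make a form pointwise primitive. What we add is the observation that a second linear equation, together with~\eqref{eq: intro}, settles the equality case in general.

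\section{Concavity and the equality case}

We first fix the setting, which is that of \cite{Col}. Let $(X,\omega)$ be a compact, connected Hermitian manifold of dimension $n$. All functions and forms are smooth and real.

Let $f$ be a smooth, symmetric, concave function on an open, symmetric, convex set $\Gamma\subset\mathbb{R}^n$, with $\frac{\del f}{\del\lambda_i}>0$ for all $i$. We regard convexity of $\Gamma$ as part of the meaning of concavity, but see Remark~\ref{rk: nonconvex}. For a Hermitian matrix $M$ with eigenvalues $\lambda(M)\in\Gamma$, put $F(M)=f(\lambda(M))$. As in \cite{Col}, we use the standard facts that these matrices form an open convex set, on which $F$ is smooth and concave with positive definite derivative $DF=(F^{i\bar j})$; see \cite{CNS, Spr}. Integrating $DF$ along a segment shows that, on this set,
\begin{equation}\label{eq: mono}
M\leq N \quad\Longrightarrow\quad F(M)\leq F(N).
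\end{equation}
A $(1,1)$ form $\alpha$ is {\em admissible} if its eigenvalues with respect to $\omega$ lie in $\Gamma$ at every point. In that case $F(\alpha)$ is a smooth function on $X$.

\begin{defn}
Fix an {\em ansatz}, that is, a smooth linear bundle map $W:\Lambda^1_{\mathbb{R}}\rightarrow\Lambda^{1,1}_{\mathbb{R}}$, and write
\[
H\phi=\ddb\phi+W(d\phi),\qquad [\alpha]=\{\alpha+H\phi:\phi\in C^\infty(X,\mathbb{R})\}.
\]
The class $[\alpha]$ is {\em admissible} if it contains an admissible form. A {\em solution} is an admissible form $\alpha$ with $F(\alpha)$ constant, and ${\rm Sol}_\omega(f,\Gamma,W)$ is the set of classes containing a solution.
\end{defn}

Since $H$ is linear, the classes form a vector space. It is convenient to define $c$ without reference to solutions.

\begin{defn}\label{def: c}
For an admissible class $[\alpha]$, set
\[
c([\alpha])=\sup\Big\{\min_X F(\alpha') : \alpha'\in[\alpha] \text{ is admissible}\Big\}.
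\]
\end{defn}

We need two lemmas. The first shows that $c$ is finite, and that on ${\rm Sol}_\omega(f,\Gamma,W)$ it is the function $c(\omega,[\alpha]_W)$ of \cite{Col}.

\begin{lem}\label{lem: bound}
Every admissible form $\alpha$ satisfies
\[
\min_X F(\alpha)\leq c([\alpha])\leq\max_X F(\alpha).
\]
In particular, if $\alpha$ is a solution then $F(\alpha)\equiv c([\alpha])$.
\end{lem}
\begin{proof}
The lower bound holds by definition. For the upper bound, let $\alpha'=\alpha+H\phi$ be admissible. At a maximum point $p$ of $\phi$ we have $d\phi=0$ and $\ddb\phi\leq0$, so $\alpha'\leq\alpha$ at $p$. By~\eqref{eq: mono},
\[
\min_X F(\alpha')\leq F(\alpha')(p)\leq F(\alpha)(p)\leq\max_X F(\alpha).
\]
Now take the supremum over $\alpha'$.
\end{proof}

The second lemma is textbook linear theory.

\begin{lem}\label{lem: linear}
Let $\alpha$ be admissible, and let $Lv=DF(\alpha)(Hv)$.
\begin{itemize}
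\item[(i)] If $Lv\geq0$ on $X$, then $v$ is constant.
\item[(ii)] For every function $g$ there is a function $v$ such that $Lv+g$ is constant.
\end{itemize}
\end{lem}
\begin{proof}
The operator $L=F^{i\bar j}\del_i\del_{\bar j}+(\text{first order terms})$ is real and elliptic, with no zeroth order term. Since $X$ is compact and connected, (i) is Hopf's strong maximum principle \cite[Theorem 3.5]{GT}.

An elliptic operator on a compact manifold has finite dimensional kernel and cokernel on $C^\infty$, and its index depends only on its principal symbol \cite[Chapter III, \S\S 5, 7]{LM}. The principal symbol of $L$ is that of the Laplacian of a Riemannian metric, so $L$ has index zero. By (i), the kernel of $L$ is $\mathbb{R}$ and the image does not contain $1$. Hence $C^\infty(X,\mathbb{R})={\rm Im}\,L\oplus\mathbb{R}$, which is (ii).
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm: main}
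Let $(f,\Gamma)$ and $W$ be as above.
\begin{enumerate}
\item The function $c$ is concave on the convex set of admissible classes, and in particular on ${\rm Sol}_\omega(f,\Gamma,W)$.
\item Let $\alpha$ be a solution and $\beta$ any $(1,1)$ form. Then there are constants $a\in\mathbb{R}$ and $b\leq0$ such that, as $t\rightarrow0$,
\begin{equation}\label{eq: expand}
c([\alpha+t\beta])=c([\alpha])+at+\tfrac12 bt^2+O(|t|^3).
\end{equation}
Moreover, $b=0$ if and only if there is a function $\psi$ such that $\gamma=\beta+H\psi$ satisfies
\begin{equation}\label{eq: equality}
DF(\alpha)(\gamma)\equiv{\rm const},\qquad D^2F(\alpha)(\gamma,\gamma)\equiv0.
\end{equation}
\end{enumerate}
\end{thm}

If $\frac{d^2}{dt^2}\big|_{t=0}c([\alpha+t\beta])=0$, then $b=0$ by~\eqref{eq: expand}. When $W=0$, the second identity in~\eqref{eq: equality} then reads
\[
D^2F(\alpha)(\beta+\ddb\psi,\beta+\ddb\psi)\equiv0.
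\]
Thus Theorem~\ref{thm: main} contains both assertions of \cite[Theorem 2.13]{Col}.

\begin{proof}
(1) Take admissible representatives $\alpha_0,\alpha_1$ of two admissible classes, and let $s\in[0,1]$. The form $\alpha_s=(1-s)\alpha_0+s\alpha_1$ is admissible, and since $F$ is concave,
\[
c\big((1-s)[\alpha_0]+s[\alpha_1]\big)\geq\min_X F(\alpha_s)\geq(1-s)\min_X F(\alpha_0)+s\min_X F(\alpha_1).
\]
Take the supremum over the representatives $\alpha_0$ and $\alpha_1$.

(2) By Lemma~\ref{lem: linear}(ii), choose $\psi$ so that $\gamma=\beta+H\psi$ satisfies
\[
DF(\alpha)(\gamma)=L\psi+DF(\alpha)(\beta)=a
\]
for a constant $a$. Put $q=D^2F(\alpha)(\gamma,\gamma)$, so that $q\leq0$ by concavity. By the same lemma, choose $\chi$ so that
\[
L\chi+q=b
\]
for a constant $b$. The form
\[
\alpha_t=\alpha+t\gamma+\tfrac12t^2H\chi
\]
lies in $[\alpha+t\beta]$, and is admissible for small $t$. At $t=0$ the first two $t$-derivatives of $F(\alpha_t)$ are $DF(\alpha)(\gamma)=a$ and $L\chi+q=b$. As $X$ is compact, Taylor's formula gives
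\[
F(\alpha_t)=c([\alpha])+at+\tfrac12bt^2+O(|t|^3)
\]
uniformly on $X$. Lemma~\ref{lem: bound}, applied to $\alpha_t$, now yields~\eqref{eq: expand}.

Suppose that $b\geq0$. Then $L\chi=b-q\geq0$, so $\chi$ is constant by Lemma~\ref{lem: linear}(i). Hence $0\leq b=q\leq0$. This proves that $b\leq0$ in all cases, and that $b=0$ implies~\eqref{eq: equality}. Conversely, if some $\psi$ satisfies~\eqref{eq: equality}, we may use this $\psi$ and $\chi=0$ above, and we obtain~\eqref{eq: expand} with $b=0$.
\end{proof}

\begin{rk}
It is also shown in \cite{Col} that ${\rm Sol}_\omega(f,\Gamma,W)$ is open. We neither use nor reprove this separate fact. Definition~\ref{def: c} already makes sense of $c([\alpha+t\beta])$ for all small $t$, and Lemma~\ref{lem: bound} identifies it with the constant in the equation whenever the class contains a solution.
\end{rk}

\begin{rk}\label{rk: nonconvex}
One may also read the hypotheses of \cite{Col} as allowing a non-convex $\Gamma$ on which $D^2F\leq0$ and $DF>0$, with the monotonicity~\eqref{eq: mono} assumed, as it is there in order to define $c$. The two lemmas and part (2) then hold with the same proofs. In particular $b\leq0$, which is the form in which concavity is proved in \cite{Col}.

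Concavity along any segment $t\in[0,1]$ contained in ${\rm Sol}_\omega(f,\Gamma,W)$ follows. Let $u(t)$ be the difference between $c$ and its chord. By~\eqref{eq: expand}, for each $\epsilon>0$ the function $u(t)+\epsilon t(1-t)$ is continuous and has no interior local minimum. It vanishes at the endpoints, so it is nonnegative. Letting $\epsilon\rightarrow0$ gives $u\geq0$.
\end{rk}

We finish by illustrating how~\eqref{eq: equality} is used.

\begin{ex}[Hessian equations]
Let $2\leq k\leq n$, and let $f=\big(\binom{n}{k}^{-1}\sigma_k\big)^{1/k}$ on the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. By G\aa rding's theory \cite{Gar}, $D^2F(M)(B,B)=0$ exactly when $B\in\mathbb{R}M$. So at a solution $\alpha$, the second condition in~\eqref{eq: equality} says that $\gamma=h\alpha$ for a function $h$. By homogeneity $DF(\alpha)(\gamma)=hF(\alpha)$, and $F(\alpha)$ is a positive constant. The first condition therefore says that $h$ is constant. Thus, for any Hermitian metric and any ansatz, $b=0$ if and only if $[\beta]\in\mathbb{R}[\alpha]$.

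Now suppose that $\omega$ is K\"ahler, $W=0$, and $\alpha,\beta$ are closed. Every admissible class of closed forms contains a solution, by Dinew-Ko\l odziej \cite{DK}. Integrating the equation gives $c([\alpha])^k=(\omega^{n-k}.\alpha^k)/(\omega^n)$, in the notation of intersection numbers. Differentiating twice, we find that $b\leq0$ is the inequality
\[
\left(\omega^{n-k}.\alpha^{k-2}.\beta^2\right)\left(\omega^{n-k}.\alpha^k\right)\leq\left(\omega^{n-k}.\alpha^{k-1}.\beta\right)^2,
\]
with equality if and only if $[\beta]\in\mathbb{R}[\alpha]$. This is the generalized Khovanskii-Teissier inequality of \cite{Col, Xiao}, which according to \cite{Col} was also known to Tosatti-Weinkove.
\end{ex}

\end{document}
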